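\documentclass{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[margin=28truemm]{geometry}

\newcommand{\A}{\mathbb{A}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Hy}{\mathbb{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Oo}{\mathrm{O}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Mat}{\mathrm{M}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Irr}{\mathrm{Irr}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\ind}{\mathrm{ind}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\re}{\mathrm{Re}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\ep}{\varepsilon}
\newcommand{\pair}[1]{\langle #1\rangle}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
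\newtheorem{hyp}[thm]{Hypothesis}
\newtheorem{des}[thm]{Desideratum}
\numberwithin{equation}{section}

\title[Three theorems on even orthogonal groups]
{On three theorems of Atobe and Gan\\ for even orthogonal groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give simpler proofs, under the original hypotheses, of the three main theorems
of Atobe and Gan on even orthogonal groups.
Prasad's conjecture is proved without using its weak version
and without evaluating a normalizing factor.
The Gross--Prasad conjecture for $\Oo_n$ is deduced from it
without the Fourier--Jacobi case.
The multiplicity formula for $\Oo_{2n}$ is reduced to
an involution on a space of dimension at most two.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Arthur's book \cite{Ar} contains a local Langlands correspondence (LLC)
for the disconnected quasi-split groups $\Oo_{2n}$.
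Atobe and Gan \cite{AG} made it explicit and derived three main theorems from it:
Prasad's conjecture on the theta correspondence for $(\Oo_{2n},\Sp_{2n})$,
the Gross--Prasad conjecture for full orthogonal groups,
and the multiplicity formula for $\Oo_{2n}$
(\cite[Theorems 4.6, 5.7, 7.1]{AG}).
The purpose of this paper is to simplify the proofs of all three.
Most of our work concerns the first.

\begin{itemize}
\item (Prasad's conjecture)
The existing proof has two stages.
Atobe \cite{At} proves a weak version by way of the pair $(\Sp_{2n-2},\Oo_{2n})$,
and \cite{AG} finds the remaining sign with the help of an auxiliary parameter.
Each stage goes through the analysis of Gan--Ichino \cite[\S 8]{GI2},
including a non-vanishing lemma and the exact evaluation of all constants.

We prove the full conjecture in one stage.
We show that the quotient of the two characters to be compared
is \emph{constant on the $L$-packet}.
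It is therefore trivial, since it is trivial at the generic member.
No constant has to be evaluated, and Frobenius reciprocity replaces the non-vanishing lemma.
The parameters containing $\one$, which obstruct a direct proof
in \cite[Remark 4.13]{AG}, become the basic case.
See Theorem \ref{main1}.

\item (Gross--Prasad conjecture)
Besides Waldspurger's theorem for $\SO_n$, the proof in \cite{AG} needs
the symplectic-metaplectic case of the conjecture, which is the main theorem of \cite{At}.
We reduce to parameters containing $\one$.
There the missing sign can be read off from the non-vanishing of a theta lift,
so that the symplectic-metaplectic case is not needed.
See Theorem \ref{main2}.

\item (Multiplicity formula)
The proof in \cite{AG} treats in turn the surjectivity of restriction to $\SO_{2n}$,
near equivalence classes, irreducibility of restrictions, existence, and multiplicity one.
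Starting from the same theorems of Arthur, we replace these steps by one dimension count.
See Theorem \ref{main3}.
\end{itemize}

Several ingredients are borrowed.
The map $T_s$ and the Fourier computation in \S\ref{secT} are
a symmetric form of those in \cite[\S 8]{GI2}.
The idea of inducing from a constituent of the parameter,
so that the intertwining operators are scalars, is Atobe's \cite{At}.
The argument for Lemma \ref{generic} is that of \cite{At2} and \cite[Theorem 3.13]{AG},
and Lemma \ref{whit} is a local form of a computation in \cite{GRS}.
Lemma \ref{up} is a variant of the orbit arguments in \cite[\S 15]{GGP} and \cite{MW},
and the see-saw in \S\ref{secGP} already occurs in \cite{AG}.
Frobenius reciprocity is applied to automorphic forms on disconnected tori in \cite{L}.
We also mention that Chen--Zou \cite{CZ} proceed in the opposite direction,
constructing an LLC for all even orthogonal groups from theta lifts.

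Like \cite{AG}, we take for granted Arthur's results
(see \cite{AGIKMS} for what they depend on),
the description in \cite{GI1} of theta lifts at the level of $L$-parameters,
the epsilon dichotomy, and Waldspurger's theorem.
Our proof of Prasad's conjecture also calls on two facts about generic representations,
(G1) and (G2) below, which belong to Arthur's theory and are used elsewhere in \cite{AG}.

\subsection*{Notations}
Until \S\ref{secAMF}, $F$ is a non-archimedean local field of characteristic zero,
$q$ is the order of its residue field, and $\psi$ is a fixed non-trivial additive character.
We write $\Sc(X,E)$ for the locally constant compactly supported functions $X\to E$,
and $\Sc(X)$ if $E=\C$.
For $a\in\GL_k=\GL_k(F)$ we put $|a|=|\det a|_F$ and $\tau_s(a)=|a|^s\tau(a)$.
Normalized parabolic induction is written $\tau\rtimes\sigma$,
and $\omega_\sigma$ is the central character of $\sigma$.
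A tuple $x\in V^k$ is a row, on which matrices act from the right,
and $\pair{x,y}$ is the matrix $(\pair{x_i,y_j})$.
References to \cite{AG} use the numbering of the arXiv version of February 2016.

\section{Local Langlands correspondence}

\subsection{Spaces and generic characters}\label{spaces}
Fix $d,c\in F^\times$ and put $\chi_V=(\cdot,d)$. Let
\[
V^+=\Hy^{n-1}\perp Fe_n\perp Fe_n',\qquad
\pair{e_n,e_n}=2c,\quad \pair{e_n',e_n'}=-2cd,
\]
where the hyperbolic planes have standard bases $e_i,e_i^*$ ($i<n$).
Let $V^-$ be the other orthogonal space of the same dimension and discriminant, if there is one.
The letter $V$ denotes either space, and $\sgn(V^\pm)=\pm1$.
Our $c$ is arbitrary and plays the role of $c'$ in \cite{AG},
so that $\sgn(V)$ is the sign $e(V)\chi_V(c'/c)$ found there.

Let $\epsilon\in\Oo(V^+)$ be the reflection in $e_n'$.
Let $U$ be the group of $h\in\Oo(V^+)$ such that
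$he_j\in e_j+\sum_{i<j}Fe_i$ for all $j\le n$.
Then $U=U_0\rtimes\pair{\epsilon}$ with $U_0$ maximal unipotent in $\SO(V^+)$. Put
\[
\mu(h)=\psi\Big(\sum_{i<n}\pair{he_{i+1},e_i^*}\Big)\qquad(h\in U).
\]
Let $W$ be a symplectic space of dimension $2n$.
In a symplectic basis, put $m(a)=\mathrm{diag}(a,{}^ta^{-1})$ and
$u(z)=\left(\begin{smallmatrix}1&z\\0&1\end{smallmatrix}\right)$ for $z\in\Sym_n$.
Let $N\subset\GL_n$ be the upper triangular unipotent group,
and $\psi_N(\nu)=\psi(\sum\nu_{i,i+1})$.
On $U'=m(N)u(\Sym_n)$ we use the generic character
$\mu'(m(\nu)u(z))=\psi_N(\nu)\psi(cz_{nn})$.
All normalizations below refer to $\mu$ and $\mu'$.

\subsection{$L$-packets}
For an orthogonal representation $\phi$ of the Weil--Deligne group,
$A_\phi$ is the $\Z/2\Z$-vector space with one basis element $a_i$
for each isomorphism class of irreducible orthogonal summands $\phi_i$.
If $\phi_i$ has multiplicity $m_i$, we put $z_\phi=\sum m_ia_i$.
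We define $\det\colon A_\phi\to\Z/2\Z$ by $a_i\mapsto\dim\phi_i$,
and $A_\phi^+=\ker(\det)$.
The basis element attached to the trivial representation is written $a_\one$.
We need the following parts of \cite[Desideratum 3.6]{AG}.

\begin{des}\label{des}
The set $\Irr(\Oo(V^+))\sqcup\Irr(\Oo(V^-))$ is partitioned into packets $\Pi_\phi$,
where $\phi$ is orthogonal of dimension $2n$ and determinant $\chi_V$.
Tempered representations correspond to tempered parameters, and the following hold.
\begin{enumerate}
\item There is a bijection $\iota\colon\Pi_\phi\to\widehat{A_\phi}$,
and $\iota(\sigma)(z_\phi)=\sgn(V)$ if $\sigma\in\Irr(\Oo(V))$.
\item $\Pi_\phi$ is stable under twisting by $\det$, and
$\iota(\sigma\otimes\det)=\iota(\sigma)\cdot(-1)^{\det}$.
\item Let $\sigma\in\Pi_\phi$ be tempered, and let $\tau$ be a discrete series
representation of $\GL_k$ with parameter $\phi_\tau$.
Each constituent $\sigma_1$ of $\tau\rtimes\sigma$ has parameter
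$\phi_\tau\oplus\phi\oplus\phi_\tau^\vee$, and $\iota(\sigma_1)|A_\phi=\iota(\sigma)$.
\item If $\sigma\in\Pi_\phi$ is a Langlands quotient with tempered part
$\sigma_0\in\Pi_{\phi_0}$, then $A_\phi=A_{\phi_0}$ and $\iota(\sigma)=\iota(\sigma_0)$.
\end{enumerate}
The members of $\Pi_\phi$ on $\Oo(V^+)$ form Arthur's packet.
\end{des}

For $\Sp(W)$, Arthur has constructed packets $\Pi_{\phi'}$,
where $\phi'$ is orthogonal of dimension $2n+1$ and trivial determinant,
and bijections $\iota'$ from $\Pi_{\phi'}$ to the characters of $A_{\phi'}$
trivial on $z_{\phi'}$. They satisfy the analogues of (3) and (4).

\subsection{Hypothesis}\label{secH}
Let $V'=X\oplus V\oplus X^*$ and $W'=Y\oplus W\oplus Y^*$
be obtained by adding $k$ hyperbolic planes.
Let $\bv=(v_i)$, $\bv^*=(v_i^*)$ and $(y_i)$, $(y_i^*)$ be dual bases
of $X,X^*$ and of $Y,Y^*$.
The stabilizers $P$ of $X$ and $Q$ of $Y$ have Levi subgroups
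$m_P(\GL_k)\times\Oo(V)$ and $m_Q(\GL_k)\times\Sp(W)$, and unipotent radicals $U_P$ and $U_Q$.
Their modulus characters are $|\cdot|^{2\rho_P}$ and $|\cdot|^{2\rho_Q}$, where
\[
\rho_P=n+\tfrac{k-1}{2},\qquad \rho_Q=n+\tfrac{k+1}{2}.
\]
Let $w_P$ exchange $v_i$ with $v_i^*$ and fix $V$ pointwise.
Let $w_Q$ send $(y_i,y_i^*)$ to $\pm(y_i^*,-y_i)$ and fix $W$ pointwise;
the sign is chosen in \S\ref{secT}.

Let $\tau$ be a discrete series representation of $\GL_k$ with orthogonal parameter $\phi_\tau$,
and put $\tau'=\tau^\vee\chi_V\cong\tau\chi_V$.
Fix a linear automorphism $\cA$ of the space of $\tau$ with
$\cA\tau(a)=\tau({}^ta^{-1})\cA$.
Its transpose ${}^t\cA$ has the same property for $\tau'$.
For tempered $\sigma\in\Pi_\phi$ and $\pi\in\Pi_{\phi'}$, the integrals
\[
M(s)f(h)=(\cA\otimes1)\int_{U_P}f(w_Puh)\,du,\qquad
M'(s)f'(g)=({}^t\cA\otimes1)\int_{U_Q}f'(w_Qug)\,du
\]
converge for $\re(s)\gg0$.
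They continue to meromorphic families of intertwining operators
$\tau_s\rtimes\sigma\to\tau_{-s}\rtimes\sigma$ and
$\tau'_s\rtimes\pi\to\tau'_{-s}\rtimes\pi$.

The normalized operator of \cite[\S 2.3]{Ar} and \cite[\S 3.5]{AG} is
\[
R(s)f(h)=\sgn(V)^k\,r(s)^{-1}(\cA_w\otimes1)\int_{U_P}f(\widetilde w^{-1}uh)\,du,
\qquad \widetilde w=w_P\,m_P(\alpha)\,(-1_V)^k,
\]
for a suitable Haar measure. Here:
\begin{itemize}
\item $\alpha$ is an antidiagonal matrix, the same for $V^+$ and $V^-$,
such that for $V^+$ the element $\widetilde w\epsilon^k\in\SO(V')$
is the Langlands--Shelstad representative;
\item $\cA_w$ is the isomorphism from the $\widetilde w$-conjugate of $\tau$ to $\tau$
which preserves a Whittaker functional;
\item $r(s)$ is Arthur's normalizing factor, built from local factors of
$\phi_\tau\otimes\phi$ and $\wedge^2\phi_\tau$ and a $\lambda$-factor of $\chi_V$.
\end{itemize}
The operator $R'(s)$ on $\tau'_s\rtimes\pi$ is defined in the same way, without $\sgn(V)$,
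from a representative $w_Qm_Q(\alpha')(-1_W)^k$ (see \cite[\S 6]{At}).
By Schur's lemma, $\cA_w\tau(\alpha)^{-1}$ is a multiple of $\cA$, and similarly for $\tau'$. Hence
\begin{equation}\label{shape}
R(s)=C_V\,\sgn(V)^k\,\omega_\sigma(-1)^k\,\xi(s)M(s),\qquad
R'(s)=\omega_\pi(-1)^k\,\xi'(s)M'(s),
\end{equation}
where $C_V>0$, and the nonzero meromorphic functions $\xi,\xi'$
do not change when $\sigma$ and $\pi$ vary in their packets.

We use only the following case of \cite[Hypothesis 3.10]{AG}.

\begin{hyp}\label{hyp}
Suppose that $\phi$ contains $\one$ and $\phi_\tau$,
and let $a_\tau\in A_\phi$ correspond to $\phi_\tau$.
Then $R(s)$ is holomorphic at $0$, and $R(0)$ acts on each constituent $\sigma_1$
of $\tau\rtimes\sigma$ by $\iota(\sigma_1)(a_\tau)$.
\end{hyp}

For $V=V^+$, Desideratum \ref{des} and Hypothesis \ref{hyp} are theorems of Arthur.
So is the analogue of Hypothesis \ref{hyp} for every tempered $\phi'$
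containing $\phi_\tau\chi_V$
(\cite[Proposition 2.3.1, Theorems 2.2.1, 2.2.4, 2.4.1, 2.4.4]{Ar}).
At $s=0$ the induced representations are semisimple, so Desideratum \ref{des} (3) gives
\begin{equation}\label{scalar}
R(0)=\iota(\sigma)(a_\tau)\cdot\mathrm{id},\qquad
R'(0)=\iota'(\pi)(a_{\tau'})\cdot\mathrm{id}.
\end{equation}

\subsection{Generic representations}
We recall two facts on quasi-split special orthogonal and symplectic groups.
\begin{enumerate}
\item[(G1)] A tempered packet contains a generic member for each Whittaker datum
(\cite[Proposition 8.3.2]{Ar}).
\item[(G2)] Let $\varrho$ be an irreducible tempered representation of a standard Levi subgroup,
with a Whittaker functional $\ell\neq0$.
Let $w$ be the Langlands--Shelstad representative of a Weyl element fixing the class of $\varrho$.
The Jacquet integrals of $\ell$ give nonzero functionals $J_\varrho$ and $J_{w\varrho}$
on the representations induced from $\varrho$ and $w\varrho$.
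Arthur's normalized operator $R(w,\varrho)$ between these satisfies
$J_{w\varrho}\circ R(w,\varrho)=J_\varrho$
(\cite[Theorem 3.5]{S}, \cite[Theorem 2.5.1]{Ar}, and the first main theorem of \cite{AGIKMS}).
\end{enumerate}

\begin{lem}\label{generic}
\begin{enumerate}
\item If $n\geq2$ and $\phi$ is tempered and contains $\one$, then $\Pi_\phi$ contains
a representation $\sigma$ of $\Oo(V^+)$ with $\Hom_U(\sigma,\mu)\neq0$ and $\iota(\sigma)=\one$.
\item If $\pi$ is tempered and $\Hom_{U'}(\pi,\mu')\neq0$, then $\iota'(\pi)=\one$.
\end{enumerate}
\end{lem}
\begin{proof}
By (G1), some $\sigma\in\Pi_\phi$ has $\Hom_{U_0}(\sigma,\mu)\neq0$.
The involution $\epsilon$ acts on this space.
After twisting $\sigma$ by $\det$ if necessary, it fixes some $\ell_\sigma\neq0$,
and then $\ell_\sigma\in\Hom_U(\sigma,\mu)$.

By Desideratum \ref{des} (2), $\sigma\not\cong\sigma\otimes\det$.
Hence for each basis element $a_\tau$ of $A_\phi$,
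the representation $\varrho=\tau\otimes(\sigma|\SO(V^+))$ is irreducible,
and it induces $(\tau\rtimes\sigma)|\SO(V')$.
With $w=\widetilde w\epsilon^k$, we have
\[
R(0)=(\cA_w\otimes\sigma(\epsilon)^k)\circ R(w,\varrho).
\]
The isomorphism $\cA_w\otimes\sigma(\epsilon)^k\colon w\varrho\to\varrho$ preserves
$\ell_\tau\otimes\ell_\sigma$, where $\ell_\tau$ is a Whittaker functional of $\tau$.
So $J_\varrho\circ R(0)=J_\varrho$ by (G2), and $\iota(\sigma)(a_\tau)=1$ by \eqref{scalar}.
The same argument, without $\epsilon$, proves (2).
\end{proof}

\section{Prasad's conjecture}

\subsection{Local theta correspondence}
The Weil representation $\omega$ of $\Oo(V)\times\Sp(W)$ acts on $\Sc(V^n)$, with
\begin{equation}\label{schr}
\begin{gathered}
h\varphi(x)=\varphi(h^{-1}x),\qquad
m(a)\varphi(x)=\chi_V(\det a)|a|^n\varphi(xa),\\
u(z)\varphi(x)=\psi(\tfrac12\tr(z\pair{x,x}))\varphi(x).
\end{gathered}
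\end{equation}
Its largest $\sigma$-isotypic quotient is $\sigma\boxtimes\Theta(\sigma)$.
By Howe duality \cite{GT}, a nonzero $\Theta(\sigma)$
has a unique irreducible quotient $\theta(\sigma)$.
Taking $h=-1$ and $a=-1$, we see that
\begin{equation}\label{central}
\omega_\sigma(-1)\,\omega_{\theta(\sigma)}(-1)=\chi_V(-1)^n.
\end{equation}
From now on $\phi'=(\phi\oplus\one)\otimes\chi_V$,
and we regard $A_\phi$ as a subgroup of $A_{\phi'}$ by $a_\tau\mapsto a_{\tau'}$.
The following result says nothing about characters of component groups.

\begin{thm}[{\cite[Proposition C.4, Theorem C.5]{GI1}}]\label{GI}
Let $\sigma\in\Pi_\phi$.
\begin{enumerate}
\item If $\one\not\subset\phi$, then $\Theta(\sigma)\neq0$.
If $\one\subset\phi$, exactly one of $\Theta(\sigma)$ and $\Theta(\sigma\otimes\det)$ is nonzero.
A nonzero $\theta(\sigma)$ lies in $\Pi_{\phi'}$.
\item If $\sigma$ is tempered, then $\Theta(\sigma)$ is zero or irreducible.
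\item If $\sigma$ is a Langlands quotient with tempered part $\sigma_0$ and $\theta(\sigma)\neq0$,
then $\theta(\sigma_0)\neq0$, and $\theta(\sigma)$ is a Langlands quotient
with tempered part $\theta(\sigma_0)$.
\end{enumerate}
\end{thm}

We can now state the first main theorem.

\begin{thm}[Prasad's conjecture]\label{main1}
Assume Desideratum \ref{des} and Hypothesis \ref{hyp}. Let $\sigma\in\Pi_\phi$.
\begin{enumerate}
\item $\Theta(\sigma)=0$ if and only if $\one\subset\phi$ and $\iota(\sigma)(z_\phi+a_\one)=-1$.
\item If $\pi=\theta(\sigma)\neq0$, then $\pi\in\Pi_{\phi'}$ and $\iota'(\pi)|A_\phi=\iota(\sigma)$.
\end{enumerate}
For representations of $\Oo(V^+)$, no assumption beyond \cite{Ar} is needed.
\end{thm}

\subsection{An equivariant map}\label{secT}
We use the standard mixed models
(\cite[Chapter 2]{MVW}, \cite[\S 7]{GI2}, \cite[\S 6]{At}).
The Weil representation $\Omega$ of $\Oo(V')\times\Sp(W)$ acts on $\Sc(W^k,\omega)$.
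This space also carries the Heisenberg operators $\rho(y)$ for $y\in V'\otimes W$,
and $\Omega(h)\rho(y)\Omega(h)^{-1}=\rho(hy)$.
Write $x\cdot b=\sum x_i\otimes b_i$ for $x\in V'^k$ and $b\in W^k$.
The map $f\mapsto f(0)$ commutes with $\Oo(V)\times\Sp(W)$
and is invariant under $U_P$ and $\rho(X\otimes W)$. Moreover,
\begin{equation}\label{mixed}
(\Omega(m_P(a))f)(0)=|a|^nf(0),\quad
(\rho(\bv^*\cdot b)f)(0)=f(b),\quad
(\Omega(w_P)f)(0)=\int_{W^k}f(b)\,db.
\end{equation}
The Weil representation $\omega'$ of $\Oo(V')\times\Sp(W')$ acts on $\Sc(V'^k,\Omega)$.
The group $U_Q$ has coordinates $u(b,z)$, with $b\in W^k$ and $z\in\Sym_k$,
and Haar measure $db\,dz$. We have
\begin{align*}
(hg\varphi)(x)&=\Omega(hg)\varphi(h^{-1}x)\qquad(h\in\Oo(V'),\ g\in\Sp(W)),\\
(m_Q(a)\varphi)(x)&=\chi_V(\det a)|a|^{n+k}\varphi(xa),\\
(u(b,z)\varphi)(x)&=\psi(\tfrac12\tr(z\pair{x,x}))\,\rho(x\cdot b)\varphi(x),\\
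(w_Q\varphi)(x)&=\gamma_V^k\int_{V'^k}\varphi(y)\,\psi(-\tr\pair{x,y})\,dy.
\end{align*}
The last formula fixes the sign in $w_Q$.
The Weil constant $\gamma_V$ is the Hasse invariant of $V$
times a function of its dimension and discriminant, so
\begin{equation}\label{weil}
\gamma_{V^-}=-\gamma_{V^+}.
\end{equation}

Let $\sigma$ be tempered with $\pi=\theta(\sigma)\neq0$,
and fix an equivariant surjection $p\colon\omega\to\sigma\boxtimes\pi$. Put
\[
\Phi_\varphi(a)=p\big(\varphi(\bv a)(0)\big)\qquad(\varphi\in\omega',\ a\in\Mat_k).
\]
Then $\varphi\mapsto\Phi_\varphi$ maps $\omega'$ onto $\Sc(\Mat_k)\otimes\sigma\otimes\pi$.
By the formulas above, it is invariant under $U_P\times U_Q$,
commutes with $\Oo(V)\times\Sp(W)$, and satisfies
\begin{equation}\label{levi}
\Phi_{m_P(a_1)m_Q(a_2)\varphi}(a)
=|a_1|^n\,\chi_V(\det a_2)|a_2|^{n+k}\,\Phi_\varphi(a_1^{-1}aa_2).
\end{equation}

For $\Phi\in\Sc(\Mat_k)$ and $\re(s)\gg0$, consider the zeta integral
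\[
Z_s(\Phi)=L(s,\tau)^{-1}\int_{\GL_k}\Phi(a)\,\tau(a)\,|a|^{s+\frac{k-1}{2}}d^\times a
\ \in\ \tau\otimes\tau^\vee\subset\mathrm{End}(\tau).
\]
By Godement--Jacquet \cite[Theorem 3.3]{GJ}, $Z_s(\Phi)$ is a polynomial in $q^{\pm s}$,
and the map $Z_s$ is nonzero for every $s$.
If $\widehat\Phi(a)=\int\Phi(x)\psi(\tr({}^tax))\,dx$, their functional equation gives
\begin{equation}\label{FE}
Z_{-s}(\Phi)=\kappa(s)\int_{\GL_k}\widehat\Phi(a)\,\tau({}^ta^{-1})\,|a|^{s+\frac{k+1}{2}}d^\times a
\qquad(\re(s)\gg0),
\end{equation}
where $\kappa\neq0$ is meromorphic and depends only on $\tau$ and $\psi$.

Define $T_s(\varphi)(h,g)=Z_s(\Phi_{hg\varphi})$ for $(h,g)\in\Oo(V')\times\Sp(W')$.
By \eqref{levi}, applying $m_P(a_1)m_Q(a_2)$ to $\varphi$ transforms $Z_s(\Phi_\varphi)$ by
$|a_1|^{\rho_P}\tau_s(a_1)\otimes|a_2|^{\rho_Q}\tau'_{-s}(a_2)$.
So we obtain a holomorphic family of equivariant maps
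\[
T_s\colon\omega'\longrightarrow(\tau_s\rtimes\sigma)\boxtimes(\tau'_{-s}\rtimes\pi).
\]
Since $Z_0\neq0$ and $\varphi\mapsto\Phi_\varphi$ is onto, we have $T_0\neq0$.
This includes the case $\tau=\one$.

In the rest of this subsection, $\doteq$ denotes equality up to a positive constant
which depends only on the spaces and their Haar measures.

\begin{lem}\label{fourier}
For $\varphi\in\omega'$ and $a\in\GL_k$, we have
\[
\int_{W^k}\Big(\int_{\Sym_k}\widehat\Phi_{w_Qu(b,z)\varphi}(a)\,dz\Big)db
\ \doteq\ \gamma_V^k\,|a|^{-1}\int_{U_P}\Phi_{w_Pu\varphi}(a)\,du.
\]
\end{lem}
\begin{proof}
Let $E_a$ be the affine space $\bv^*a+(X\oplus V)^k$. Fourier inversion on $\Mat_k$ gives
\[
\widehat\Phi_{w_Q\varphi}(a)\doteq\gamma_V^k\int_{E_a}p(\varphi(x)(0))\,dx.
\]
The elements $u\in U_P$ are parametrized by $y\in V^k$ and alternating matrices $B$, through
$u\bv^*=\bv^*+y+\bv(B-\frac12\pair{y,y})$, and $du\doteq dy\,dB$.
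Hence each $x\in E_a$ is uniquely of the form $(u\bv^*+\bv S)a$
with $u\in U_P$ and $S\in\Sym_k$. In these coordinates,
\[
\pair{x,x}=2\,{}^taSa,\qquad dx\doteq|a|^{2n+k}\,du\,dS.
\]
Replacing $\varphi$ by $u(b,z)\varphi$ thus inserts the operator
$\psi(\tr(az\,{}^ta\,S))\rho(x\cdot b)$ in the integral.
The map $z\mapsto az\,{}^ta$ has modulus $|a|^{k+1}$.
By Fourier inversion on $\Sym_k$,
\[
\int_{\Sym_k}\widehat\Phi_{w_Qu(b,z)\varphi}(a)\,dz
\doteq\gamma_V^k|a|^{2n-1}\int_{U_P}
p\Big(\big(\rho(u\bv^*a\cdot b)\varphi(u\bv^*a)\big)(0)\Big)\,du.
\]
Put $f_u=\Omega(u)^{-1}\varphi(u\bv^*a)=(u^{-1}\varphi)(\bv^*a)$.
Evaluation at $0$ is $U_P$-invariant, and $\bv^*a\cdot b=\bv^*\cdot(b\,{}^ta)$.
So the last integrand is $p(f_u(b\,{}^ta))$, by \eqref{mixed}.
It is locally constant and compactly supported in $(u,b)$, and we may integrate over $b$ first.
By \eqref{mixed} again,
\[
\int_{W^k}p(f_u(b\,{}^ta))\,db=|a|^{-2n}\,p\big((\Omega(w_P)f_u)(0)\big)
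=|a|^{-2n}\,\Phi_{w_Pu^{-1}\varphi}(a).
\]
The substitution $u\mapsto u^{-1}$ finishes the proof.
\end{proof}

\begin{prop}\label{MM}
As meromorphic families of maps on $\omega'$,
\[
(1\otimes M'(s))\circ T_{-s}\ \doteq\ \gamma_V^k\,\kappa(s)L(s,\tau)\,(M(s)\otimes1)\circ T_s.
\]
\end{prop}
\begin{proof}
Both sides are equivariant maps to $(\tau_{-s}\rtimes\sigma)\boxtimes(\tau'_{-s}\rtimes\pi)$.
It suffices to compare the values at $(1,1)$ for $\re(s)\gg0$.
On $\tau\otimes\tau^\vee$, the operators $\cA\otimes1$ and $1\otimes{}^t\cA$
are left and right composition with $\cA$.
Using \eqref{FE} and $\tau({}^ta^{-1})\cA=\cA\tau(a)$, we get
\begin{align*}
(1\otimes M'(s))T_{-s}(\varphi)(1,1)
&=\kappa(s)\int_{U_Q}\int_{\GL_k}\cA\tau(a)\otimes\widehat\Phi_{w_Qu\varphi}(a)\,
|a|^{s+\frac{k+1}{2}}\,d^\times a\,du,\\
(M(s)\otimes1)T_{s}(\varphi)(1,1)
&=L(s,\tau)^{-1}\int_{U_P}\int_{\GL_k}\cA\tau(a)\otimes\Phi_{w_Pu\varphi}(a)\,
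|a|^{s+\frac{k-1}{2}}\,d^\times a\,du.
\end{align*}
The assertion follows from Lemma \ref{fourier} and Fubini's theorem,
once the double integrals are seen to converge absolutely.

The matrix coefficients of $\tau$ are bounded, and $\sigma\boxtimes\pi$ is unitary.
By \eqref{levi}, the smooth function
\[
g\longmapsto\int_{\GL_k}\|\widehat\Phi_{g\varphi}(a)\|\,|a|^{\re(s)+\frac{k+1}{2}}\,d^\times a
\]
on $\Sp(W')$ belongs to $|\cdot|^{\re(s)}\rtimes\one$.
Its integral over $w_QU_Q$ is a standard intertwining integral,
which converges for $\re(s)\gg0$. This settles the first double integral.
For the second, use the function
$h\mapsto\int\|\Phi_{h\varphi}(a)\|\,|a|^{\re(s)+(k-1)/2}d^\times a$ on $\Oo(V')$
in the same way.
\end{proof}

The next proposition is the key step.

\begin{prop}\label{const}
Let $\phi$ be tempered and contain $\one$. The character
\[
\delta(\sigma)=\iota(\sigma)\cdot\big(\iota'(\theta(\sigma))|A_\phi\big)
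\]
is the same for all $\sigma\in\Pi_\phi$ with $\theta(\sigma)\neq0$.
\end{prop}
\begin{proof}
Fix a basis element $a_\tau$ of $A_\phi$.
Substitute \eqref{shape} in Proposition \ref{MM}.
Apart from positive constants, the only factors which could vary with $\sigma$ are
$(\gamma_V\sgn(V))^k$ and $(\omega_\sigma(-1)\omega_\pi(-1))^k$.
By \eqref{weil} and \eqref{central}, they do not vary. Therefore
\[
(1\otimes R'(s))\circ T_{-s}\doteq\zeta(s)\,(R(s)\otimes1)\circ T_s
\]
with a meromorphic function $\zeta$ independent of $\sigma$.
The two families of maps are holomorphic at $s=0$.
By \eqref{scalar}, their values there are
$\iota'(\pi)(a_{\tau'})T_0$ and $\iota(\sigma)(a_\tau)T_0$.
Since $T_0\neq0$, the function $\zeta$ is holomorphic at $0$,
and $\delta(\sigma)(a_\tau)\in\{\pm1\}$ is a positive multiple of $\zeta(0)$.
So this sign is independent of $\sigma$.
\end{proof}

\subsection{Whittaker models}

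\begin{lem}\label{whit}
For $\sigma\in\Irr(\Oo(V^+))$, we have
$\Hom_{U'}(\Theta(\sigma),\mu')\cong\Hom_U(\sigma,\mu)$.
\end{lem}
\begin{proof}
Put $V=V^+$. The left side is $\Hom_{\Oo(V)\times U'}(\omega,\sigma\boxtimes\mu')$.
By \eqref{schr}, this equals $\Hom_{\Oo(V)\times N}(\Sc(D),\sigma\boxtimes\psi_N)$, where
\[
D=\{x\in V^n\mid\pair{x,x}=\mathrm{diag}(0,\dots,0,2c)\}.
\]
Let $D^0\subset D$ be the open set where $x_1,\dots,x_{n-1}$ are linearly independent.
A point $x\in D\setminus D^0$ satisfies a relation
$\sum_{j\le i}\lambda_jx_j=0$ with $i<n$ and $\lambda_i=1$.
It is fixed by $1+t\sum_j\lambda_jE_{j,i+1}\in N$ for all $t\in F$,
and $\psi_N$ takes the value $\psi(t)$ on this element.
Hence $\Sc(D\setminus D^0)_{N,\psi_N}=0$ by \cite[Theorem 6.9]{BZ}.
As twisted coinvariants are exact, we may replace $D$ by $D^0$.

By Witt's theorem, $D^0$ is the $\Oo(V)$-orbit of $\mathbf e=(e_1,\dots,e_n)$.
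The stabilizer of $\mathbf e$ in $\Oo(V)\times N$ is
$\{(h,\nu)\mid h\mathbf e=\mathbf e\nu\}$.
It projects isomorphically onto $U$, and $\psi_N(\nu)=\mu(h)$ on it.
All these groups are unimodular, so Frobenius reciprocity identifies our space with
$\Hom_U(\sigma^\vee,\mu)$.
Finally, $\sigma^\vee\cong\sigma$ by \cite[Chapter 4, II.1]{MVW}.
\end{proof}

\subsection{Proof of Prasad's conjecture}
\begin{proof}[Proof of Theorem \ref{main1}]
We begin with (2).
Suppose first that $n\geq2$ and that $\phi$ is tempered and contains $\one$.
Let $\sigma_g\in\Pi_\phi$ be as in Lemma \ref{generic} (1).
By Lemma \ref{whit} and Theorem \ref{GI} (2),
$\theta(\sigma_g)=\Theta(\sigma_g)$ is nonzero and $\mu'$-generic.
Lemma \ref{generic} gives $\delta(\sigma_g)=\one$.
So $\delta(\sigma)=\one$ by Proposition \ref{const}, as required.

Next let $\phi$ be any tempered parameter; we may assume $n\geq1$.
For $k=1$ and $\tau=\one$, the map $T_0$ is a nonzero map from $\omega'$
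to the semisimple representation $(\one\rtimes\sigma)\boxtimes(\chi_V\rtimes\pi)$.
Hence $\pi_1=\theta(\sigma_1)$ for some constituents
$\sigma_1\subset\one\rtimes\sigma$ and $\pi_1\subset\chi_V\rtimes\pi$.
The first case applies to $\sigma_1$.
Restricting the resulting identity to $A_\phi$, we obtain (2) for $\sigma$
by Desideratum \ref{des} (3).
The non-tempered case follows from Theorem \ref{GI} (3) and Desideratum \ref{des} (4).

For (1), we may assume $\one\subset\phi$ by Theorem \ref{GI} (1).
Then $z_\phi+a_\one$ maps to $z_{\phi'}$.
If $\Theta(\sigma)\neq0$, then (2) gives $\iota(\sigma)(z_\phi+a_\one)=1$.
If $\Theta(\sigma)=0$, this applies to $\sigma\otimes\det$ instead.
Since $\det(z_\phi+a_\one)$ is odd, we then have $\iota(\sigma)(z_\phi+a_\one)=-1$.

When $\sigma$ is a representation of $\Oo(V^+)$,
the argument involves only spaces in the Witt tower of $V^+$.
This proves the last assertion.
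\end{proof}

\section{Gross--Prasad conjecture}\label{secGP}

\subsection{Statements}
In this section $\tau$ denotes a representation of an odd orthogonal group.
As in \cite[\S 5.1]{AG}, we assume the LLC for odd special orthogonal groups,
including the analogue of Desideratum \ref{des} (3).
For a symplectic parameter $\phi_o$ and $b=\pm1$, the packet $\Pi_{\phi_o,b}$ consists of
the extensions $\tau$ with $\omega_\tau(-1)=b$ of the members of the packet of $\phi_o$.
The group $A_{\phi_o}$ has a basis indexed by the irreducible symplectic summands of $\phi_o$.

Let $V_m\subset V_{m+1}$ be orthogonal spaces of dimensions $m\geq1$ and $m+1$
with quasi-split groups.
With $\disc(V_m)=2^{-m}(-1)^{m(m-1)/2}\det(V_m)$, take
$d=\disc(V_{\rm even})$ and $c=-\disc(V_{\rm odd})/d$. Then $V_{\rm even}=V^+$.
A \emph{relevant pair} is a pair $V_m^\bullet\subset V_{m+1}^\bullet$
with the same dimensions and discriminants.
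For tempered $\phi$ and $\phi_o$, define characters of $A_\phi$ and $A_{\phi_o}$
on basis elements by
\[
\chi_{\phi_o}(a_i)=\ep(\phi_i\otimes\phi_o)\det(\phi_i)(-1)^{\frac12\dim\phi_o},\qquad
\chi_\phi(a_{o,j})=\ep(\phi\otimes\phi_{o,j})\det(\phi)(-1)^{\frac12\dim\phi_{o,j}},
\]
where $\ep(\cdot)=\ep(\frac12,\cdot,\psi)$. We use two known results.

\begin{enumerate}
\item[(W)] (Waldspurger \cite{W}.)
Up to twisting $\sigma$ by $\det$, there is exactly one
$(\sigma,\tau)\in\Pi_\phi\times\Pi_{\phi_o,b}$ on a relevant pair with
$\Hom_{\SO(V_m^\bullet)}(\sigma\otimes\tau,\C)\neq0$.
It satisfies $\iota(\tau)=\chi_\phi$ and
$\iota(\sigma)|A_\phi^+=\chi_{\phi_o}|A_\phi^+$.
\item[(E)] (Epsilon dichotomy, \cite[Theorem 1.4]{GS}, \cite[Theorem 11.1]{GI1}.)
Let $\tau\in\Pi_{\phi_o,b}$ be a representation of $\Oo(V_{2n+1}^\bullet)$.
Put $\sgn(V_{2n+1}^\bullet)=1$ if this group is split, and $-1$ otherwise.
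Then $\tau$ is a quotient of $\Sc((V_{2n+1}^\bullet)^n)$
if and only if $b=\sgn(V_{2n+1}^\bullet)\,\ep(\phi_o)$.
Here the standard root number of $\tau$ is expressed through the LLC,
as in \cite[\S 5.5]{AG}.
\end{enumerate}

Call a pair of irreducible tempered representations on a relevant pair \emph{linked} if
$\Hom_{\Oo(V_m^\bullet)}(\sigma\otimes\tau,\C)\neq0$.

\begin{thm}\label{main2}
Assume the LLC for orthogonal groups and Hypothesis \ref{hyp}.
For tempered $\phi$ and $(\phi_o,b)$, there is exactly one linked pair
$(\sigma,\tau)\in\Pi_\phi\times\Pi_{\phi_o,b}$.
It satisfies $\iota(\tau)=\chi_\phi$ and
\begin{equation}\label{GP}
\iota(\sigma)=\chi_{\phi_o}\cdot b^{\det}.
\end{equation}
For representations of $\Oo(V_m)\times\Oo(V_{m+1})$, the assumptions are supplied by \cite{Ar}.
\end{thm}

\subsection{Proof of Theorem \ref{main2}}
We drop the bullets from the notation.
Write $V_{m+1}=V_m\perp Fe$, and put $V_{m+2}=V_{m+1}\perp Ff$ with $\pair{f,f}=-\pair{e,e}$.
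Thus $V_{m+2}=V_m\perp\Hy$.

\begin{lem}\label{up}
Let $\varrho_m$ and $\varrho_{m+1}$ be linked representations of $\Oo(V_m)$ and $\Oo(V_{m+1})$.
Then $\varrho_{m+1}$ is linked to a constituent of
the representation $\one\rtimes\varrho_m$ of $\Oo(V_{m+2})$.
\end{lem}
\begin{proof}
The group $H=\Oo(V_{m+1})$ has at most two orbits on the isotropic lines of $V_{m+2}$.
The orbit of $F(e+f)$ is open, with stabilizer $\Oo(V_m)$.
The other consists of the isotropic lines in $V_{m+1}$.
This gives an exact sequence of $H$-modules
\[
0\to\ind_{\Oo(V_m)}^H\varrho_m\to\one\rtimes\varrho_m\to I\to0.
\]
Here $I=0$ if $V_{m+1}$ is anisotropic.
Otherwise $I=|\cdot|^{1/2}\rtimes(\varrho_m|\Oo(V_{m-1}))$, where $V_{m+1}\cong V_{m-1}\perp\Hy$;
the exponent is the difference $\frac m2-\frac{m-1}{2}$ coming from the modulus characters.
By duality and Frobenius reciprocity,
\[
\Ext^1_H(I,\varrho_{m+1}^\vee)\cong\Ext^1_H(\varrho_{m+1},I^\vee)\cong
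\Ext^1_{\GL_1\times\Oo(V_{m-1})}
\big(\mathrm{Jac}(\varrho_{m+1}),\,|\cdot|^{-1/2}\otimes(\varrho_m|\Oo(V_{m-1}))^\vee\big).
\]
Since $\varrho_{m+1}$ is tempered, the exponents of $\GL_1$
on its normalized Jacquet module are non-negative. So this group vanishes.
The nonzero map $\ind\,\varrho_m\to\varrho_{m+1}^\vee$ given by Frobenius reciprocity
therefore extends to $\one\rtimes\varrho_m$, which is a direct sum of tempered representations.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
We have
\[
\Hom_{\SO(V_m)}(\sigma\otimes\tau,\C)=
\Hom_{\Oo(V_m)}(\sigma\otimes\tau,\C)\oplus\Hom_{\Oo(V_m)}((\sigma\otimes\det)\otimes\tau,\C).
\]
By (W), a linked pair exists, and every linked pair satisfies
$\iota(\tau)=\chi_\phi$ as well as \eqref{GP} on $A_\phi^+$.
It remains to prove \eqref{GP} for all linked pairs.
Uniqueness then follows from the injectivity of $\iota$.

Lemma \ref{up} replaces a linked pair by a larger one with the same $b$, $c$ and $d$,
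and adds $\one\oplus\one$ to one of the two parameters.
We have $\chi_{\phi_o\oplus\one\oplus\one}=\chi_{\phi_o}$,
because $\ep(\phi_i)^2=\det(\phi_i)(-1)$.
By Desideratum \ref{des} (3), the identity \eqref{GP} for the larger pair
implies it for the original one.
After two or three such steps, we may assume that $m=2n$ and $\one\subset\phi$.
It is then enough to check \eqref{GP} at $a_\one$.

Twisting both $\sigma$ and $\tau$ by $\det$ gives a linked pair, changes $b$ to $-b$,
and does not affect the validity of \eqref{GP}.
So we may also assume $b=\sgn(V_{2n+1})\ep(\phi_o)$.
By (E), $\tau$ is a quotient of $\Sc(V_{2n+1}^n)$,
which as an $\Oo(V_{2n})$-module is a direct sum of copies of $\Sc(V_{2n}^n)$.
As $\sigma\cong\sigma^\vee$ is a quotient of $\tau|\Oo(V_{2n})$, we get $\Theta(\sigma)\neq0$.
Theorem \ref{main1} (1) now gives
\[
\iota(\sigma)(a_\one)=\iota(\sigma)(z_\phi)=\sgn(V_{2n})=\sgn(V_{2n+1})
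=b\,\ep(\phi_o)=b\,\chi_{\phi_o}(a_\one).
\]
The third equality holds by Witt cancellation,
since the line $V_{2n}^\perp$ is the same for all relevant pairs.
This proves \eqref{GP}.
The argument does not leave the Witt towers of the given pair, whence the last assertion.
\end{proof}

\section{Arthur's multiplicity formula for $\Oo(V_{2n})$}\label{secAMF}

\subsection{Statements}
Let $\F$ be a number field with adele ring $\A$.
Define $V=V^+$ and $\epsilon$ over $\F$ as in \S\ref{spaces},
and put $G=\Oo(V)$ and $G^0=\SO(V)$.
Then $G(\A)=G^0(\A)\rtimes E$, where $E=\prod_v\pair{\epsilon_v}$.
Fix a maximal compact subgroup $K\supset E$, hyperspecial at almost all places.
Representations of the adelic groups are understood as modules over their Hecke algebras.
We write $\cA_2(G)$ and $\cA_2(G^0)$ for the spaces of square-integrable automorphic forms;
both are semisimple.
The element $\epsilon$ acts on $\cA_2(G^0)$ by $(\epsilon f)(h)=f(\epsilon h\epsilon)$.

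We keep the set-up of \cite[\S 6]{AG}.
A discrete parameter $\Sigma=\boxplus_i\Sigma_i[d_i]$, with $\Sigma_i$ cuspidal on $\GL_{m_i}$,
has component groups $\Sc_\Sigma^+\subset\Sc_\Sigma$ and Arthur's character $\ep_\Sigma$.
If some $m_id_i$ is odd, the index is $2$ and we put $m_\Sigma=1$.
Otherwise the two groups coincide and we put $m_\Sigma=2$.
The local packets $\Pi_{\Sigma_v}$ are stable under twisting by $\det$.
For almost all $v$ they have a unique unramified member, which has trivial character
and the Satake parameter prescribed by $\Sigma$.
This is what allows one to define the global packet $\Pi_\Sigma$,
and for $\sigma\in\Pi_\Sigma$ the character $\eta_\sigma$ of $\Sc_\Sigma$
obtained by pulling back $\prod_v\iota(\sigma_v)$.
The global packets are disjoint by \cite[Theorem 4.4]{JS}.

Theorem 7.1 of \cite{AG} assumes Conjectures 6.1 and 6.6 of that paper.
We use only the following immediate consequence of them:
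\begin{enumerate}
\item[(M)] the multisets $\Pi_{\Sigma_v}$, and the corresponding packets for $G^0$,
are multiplicity-free.
\end{enumerate}

For an irreducible admissible representation $\sigma$ of $G(\A)$, let $[\sigma]$ be the set of
irreducible admissible representations $\otimes'_v\sigma_{0,v}$ of $G^0(\A)$ with
$\sigma_{0,v}\subset\sigma_v|G^0(\F_v)$ for all $v$.
Under (M), Arthur's results on $G^0$ read as follows.

\begin{thm}[{\cite[Theorems 1.5.2, 4.2.2]{Ar}}]\label{AMSO}
\begin{enumerate}
\item The number of irreducible summands of $\cA_2(G^0)$ lying in $[\sigma]$ is $m_\Sigma$
if $\sigma\in\Pi_\Sigma$ and $\eta_\sigma=\ep_\Sigma$ on $\Sc_\Sigma^+$.
It is $0$ if there is no such $\Sigma$.
\item Suppose that there is such a $\Sigma$ and that $\sigma|G^0(\A)$ is irreducible.
If $m_\Sigma=1$, then $\sigma$ embeds in $\cA_2(G^0)$ as a
$G^0(\A)\rtimes\pair{\epsilon}$-module if and only if $\eta_\sigma=\ep_\Sigma$.
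If $m_\Sigma=2$, both extensions of $\sigma|G^0(\A)$ to $G^0(\A)\rtimes\pair{\epsilon}$ embed.
\end{enumerate}
\end{thm}

\begin{thm}\label{main3}
Assume \textup{(M)}. Then $\cA_2(G)$ is multiplicity-free, and
\[
\cA_2(G)\cong\bigoplus_\Sigma\ \bigoplus_{\sigma\in\Pi_\Sigma,\ \eta_\sigma=\ep_\Sigma}\sigma.
\]
\end{thm}

\subsection{Proof of Theorem \ref{main3}}
Fix an irreducible admissible $\sigma$, and put
$M=\Hom_{G^0(\A)}(\sigma,\cA_2(G^0))$.
Let $M^\pm$ be the eigenspaces of the involution
$\beta\mapsto\epsilon\circ\beta\circ\sigma(\epsilon)$.

\begin{lem}\label{frob}
Restriction of functions gives an isomorphism $\Hom_{G(\A)}(\sigma,\cA_2(G))\cong M^+$.
\end{lem}
\begin{proof}
For suitable measures,
\[
\int_{G(\F)\backslash G(\A)}|f(g)|^2dg=\int_E\int_{G^0(\F)\backslash G^0(\A)}|f(ht)|^2\,dh\,dt.
\]
An automorphic form $f$ is right invariant under an open subgroup of $E$.
So it is square-integrable exactly when the finitely many forms $h\mapsto f(ht)$ are.
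Also $f(h\epsilon)=f(\epsilon h\epsilon)$. Hence restriction maps the left side to $M^+$.

Given $\beta\in M^+$, the only possible preimage is
\[
\widetilde\beta(x)(ht)=\beta(\sigma(t)x)(h)\qquad(x\in\sigma,\ h\in G^0(\A),\ t\in E).
\]
This formula is equivariant for $G^0(\A)$ and for $E$.
The function $\widetilde\beta(x)$ is left $G^0(\F)$-invariant, and since $\beta\in M^+$,
\[
\widetilde\beta(x)(\epsilon ht)=\beta(\sigma(\epsilon t)x)(\epsilon h\epsilon)
=\beta(\sigma(t)x)(h)=\widetilde\beta(x)(ht).
\]
It is built from finitely many elements of $\cA_2(G^0)$, as $\sigma(E)x$ is finite.
Therefore it lies in $\cA_2(G)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main3}]
For irreducible $\sigma_0$, the space $\Hom_{G^0(\A)}(\sigma,\sigma_0)$
is zero unless $\sigma_0\in[\sigma]$, and is then a line.
Indeed, each $\sigma_v|G^0(\F_v)$ is multiplicity-free,
so a homomorphism is a multiple of the tensor product of the local projections,
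normalized at almost all $v$ to preserve the spherical vectors.
Hence $\dim M$ is the number in Theorem \ref{AMSO} (1).
By Lemma \ref{frob}, $\sigma$ has multiplicity $\dim M^+$ in $\cA_2(G)$.
We may therefore assume that $\sigma\in\Pi_\Sigma$ and $\eta_\sigma=\ep_\Sigma$ on $\Sc_\Sigma^+$,
so that $\dim M=m_\Sigma$.
We must show that $\dim M^+$ is $1$ if $\eta_\sigma=\ep_\Sigma$, and $0$ otherwise.
Note that $\eta_\sigma=\ep_\Sigma$ is automatic when $m_\Sigma=2$.

If some $\sigma_v|G^0(\F_v)$ is reducible, no member of $[\sigma]$
is isomorphic to its $\epsilon$-conjugate.
The involution then permutes freely the parts of $M$ belonging to the members of $[\sigma]$.
This forces $m_\Sigma=2$ and $\dim M^+=1$.

Otherwise Theorem \ref{AMSO} (2) applies.
If $m_\Sigma=2$, both $M^+$ and $M^-$ are nonzero, so $\dim M^+=1$.
If $m_\Sigma=1$, the line $M$ equals $M^+$ exactly when $\eta_\sigma=\ep_\Sigma$.
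\end{proof}

The proof uses (M) for one $\Sigma$ at a time.
It therefore also gives the unconditional statement for tempered $\Sigma$
in \cite[Remark 7.3]{AG}, where (M) is known.

\end{document}
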